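\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calk}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Besov regularity of parabolic PDEs\\ on polyhedral cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahlke and Schneider showed that solutions of parabolic Dirichlet problems of
order $2m$ on polyhedral cones in $\R^3$ have, for suitable data, spatial
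smoothness of every order $\eta<3m$ in the Besov scale
$B^\eta_{\tau,\tau}$, $\frac1\tau=\frac\eta3+\frac12$. We derive their theorem
from an energy estimate, Hardy's inequality, one application of local elliptic
regularity and a geometric series. No hypothesis on operator pencils is needed,
and one time derivative of the data suffices. The interval of exponents $\tau$
printed in the original statement is too large; we give a counterexample and an
explicit correction. The semilinear case follows in a few lines.

{\em Math Subject Classifications. Primary:} 35B65, 46E35.
{\em Secondary:} 35K35, 35K55.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the spatial regularity of the solution of
\begin{equation}\label{problem}
\left\{\begin{array}{rl}
\partial_t u+(-1)^mL(t)u=f & \text{ in } K\times(0,T),\\
\partial_\nu^{k}u=0 & \text{ on the faces of } K,\quad k=0,\dots,m-1,\\
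u|_{t=0}=0 & \text{ in } K,
\end{array}\right\}
\end{equation}
where $K\subset\R^3$ is a polyhedral cone and
\begin{equation}\label{operator}
L(t)=\sum_{|\alpha|,|\beta|\le m}D_x^\alpha\big(a_{\alpha\beta}(x,t)D_x^\beta\big)
\end{equation}
is strongly elliptic. Smoothness is measured on and near the
\emph{adaptivity scale}
\begin{equation}\label{scale}
B^\eta_{\tau,\tau}(K),\qquad \frac1\tau=\frac\eta3+\frac12 .
\end{equation}
The interest in these spaces comes from numerical analysis. Smoothness $\eta$ in
\eqref{scale} gives the rate $n^{-\eta/3}$ for best $n$-term wavelet
approximation in $L_2$, while uniform refinement needs Sobolev smoothness $\eta$
for the same rate, see \cite{DV98}. Edges and vertices lower the Sobolev
smoothness, so one asks how much survives in \eqref{scale}.

For elliptic problems this question goes back to Dahlke and DeVore \cite{DD97},
and polyhedral domains were treated by Hansen \cite{Han15}. For the heat
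equation we refer to \cite{AG12}. The main result of Dahlke and Schneider
\cite[Thms.~4.5, 4.9]{DS} is that the solution of \eqref{problem}, multiplied by
a cut-off function, attains every order $\eta<3m$ if $f$ is regular enough and
certain strips contain no eigenvalues of the edge and vertex pencils of $L$.
Their proof applies the shift theorem of Maz'ya and Rossmann \cite{MR10} in a
double induction over space and time derivatives. The resulting estimates in
Kondratiev spaces are then inserted into an embedding from \cite{Han15}, which
rests on wavelets and on a weighted extension theorem. The later papers
\cite{DS21,DHS} follow the same route. The embedding has been sharpened in
\cite{HSS} by means of refined localization spaces.

We show that most of this apparatus can be dispensed with, for three reasons.
\begin{itemize}
\item The weight needed to reach the order $3m$ is exactly the one that Hardy's
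inequality gives to every function of finite energy. So the pencils play no role.
\item The energy estimate gives $\partial_tu(t)\in W^m_2(K)$. One elliptic step
applied to $L(t)u=\pm(f-\partial_tu)$ then yields $3m$ derivatives. So there is
no induction.
\item The part of $u(t)$ at distance about $d$ from the edges lives on a set of
measure $O(d^2)$. H\"older's inequality bounds its differences in $L_\tau$, and
the bounds form a geometric series. So no embedding theorem is required.
\end{itemize}

The individual tools are known. Hardy's inequality was used in place of spectral
information, for elliptic problems, in \cite{BNZ}; see also \cite{AN}. Rescaled
local estimates on dyadic pieces are a classical device for corner problems, cf.\
\cite{CDN,MR10}. Sorting by the distance to the singular set and applying
H\"older's inequality is the mechanism of \cite{DD97,Han15}, and the summation in
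Proposition~\ref{elliptic} is an elementary, non-endpoint version of the Whitney
localization in \cite{HSS}. Our contribution is to see that these tools, each
used once, prove the parabolic theorem. The only results on PDEs that we quote
for it are G{\aa}rding's inequality, Lions' existence theorem and local
regularity at a \emph{smooth} boundary.

One point in the original statement has to be corrected. Membership in
$B^\eta_{\tau,\infty}$ is asserted in \cite{DS} for all $\tau_*<\tau<2$, where
$\frac1{\tau_*}=\frac\eta3+\frac12$. The embedding used there
\cite[Thm.~4.1]{DS} only provides an interval $\tau_*<\tau<\tau_0$ with
\emph{some} $\tau_0\le2$, and with $\tau_0=2$ the assertion is false, already for
the heat equation (Example~\ref{counter}). We prove it with
\begin{equation}\label{tau0}
\frac1{\tau_0}=\frac12+\frac{\max(0,\eta-m)}{2}.
\end{equation}
This number satisfies $\tau_*<\tau_0\le2$ for all $0<\eta<3m$. Thus the whole
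range of $\eta$, the a priori estimates and the conclusion in the scale
\eqref{scale} are retained, under weaker hypotheses.

Section~\ref{sec-spaces} fixes the notation, and Section~\ref{sec-sobolev}
contains the energy estimate and the local elliptic estimate. The main result is
Theorem~\ref{main} in Section~\ref{sec-besov}; Corollary~\ref{cor-DS} puts it in
the form of \cite{DS}. We then discuss the exponents $\tau\ge\tau_0$ and
semilinear equations. The results of \cite{DS} on H\"older regularity in time, on
Lipschitz domains and on hyperbolic equations are not considered here.

\section{Function spaces}\label{sec-spaces}

\subsection{Preliminaries}

Throughout, $m\in\N$, $I=(0,T)$ with $T<\infty$, and $B(x,r)$ is an open ball in
$\R^3$.

\begin{definition}
A \emph{polyhedral cone} is a set $K=\{x\in\R^3\setminus\{0\}:x/|x|\in\Omega\}$,
where $\Omega$ is a curvilinear polygon on the unit sphere. Its sides are smooth
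up to their end points and meet only at the corners, $\Omega$ lies on one side of
each of them, and the interior angles satisfy $0<\theta_k<2\pi$. The
\emph{singular set} $S$ consists of the vertex $0$ and the edges
$M_1,\dots,M_n$. We put $\rho(x)=\dist(x,S)$ and $\varrho=\min(1,\rho)$.
\end{definition}

Slits have to be excluded, see Remark~\ref{slit}. We fix $R>0$ and a cut-off
function $\varphi\in C_0^\infty(B(0,R))$, and we put $K_0=K\cap B(0,3R)$.
Constants implied by $\lesssim$ and $\sim$ may depend on $K,L,T,R,\varphi$ and
the indices of the spaces, but on nothing else.

A \emph{model domain} is either $B(0,1)$ or a set
$\{y\in B(0,1):y_3>g(y_1,y_2)\}$ with $g$ smooth and $g(0)=0$. We use two
geometric facts.

\begin{itemize}
\item[(G1)] There is $\kappa\in(0,1]$ such that for $z\in\partial K\setminus S$
and $0<\ell\le\kappa\rho(z)$ the set $K\cap B(z,\ell)$ is the image of a model
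domain under a map $y\mapsto z+\ell Oy$, with $O$ a rotation. Each derivative of
$g$ is bounded independently of $z$ and $\ell$.
\end{itemize}
Indeed, by homogeneity we may take $|z|=1$. The two sides at a corner leave it in
different directions, so the faces not containing $z$ have distance
$\gtrsim\rho(z)$ from $z$. Within $\frac12\le|x|\le2$, the face containing $z$ is
a compact smooth surface whose boundary has distance at least $\rho(z)/2$ from
$z$. For small $\kappa$ it is therefore a graph in $B(z,\ell)$ over its tangent
plane, with uniform bounds. Magnification by $1/\ell\ge1$ preserves these bounds.

\begin{itemize}
\item[(G2)] For each $\delta\in(0,\frac12)$ there are points $x_i\notin S$ and
functions $\zeta_i\in C_0^\infty(B(x_i,\delta r_i))$, where $r_i=\rho(x_i)$, such
that $\sum_i\zeta_i=1$ on $\R^3\setminus S$,
$|D^\alpha\zeta_i|\le c_{\alpha,\delta}\,r_i^{-|\alpha|}$, and the balls
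$B(x_i,r_i/2)$ have bounded overlap.
\end{itemize}
This is Whitney's partition of unity \cite[Ch.~VI, \S1]{St70}, formed after
dividing each Whitney cube of $\R^3\setminus S$ into a fixed number of congruent
cubes, with centres $x_i$. The overlap is bounded because the cubes with
$y\in B(x_i,r_i/2)$ have disjoint interiors, size $\sim\rho(y)$ and distance
$\lesssim\rho(y)$ from $y$.

\subsection{Sobolev and weighted Sobolev spaces}

Let $V=\mathring W^m_2(K)$ be the closure of $C_0^\infty(K)$ in the Sobolev space
$W^m_2(K)$, and let $V'$ be its dual. For open $G\subset K$, $k\in\N_0$ and
$s\in\R$, the \emph{Kondratiev space} $\calk^k_{2,s}(G)$ has the norm
\[
\|v|\calk^k_{2,s}(G)\|
=\Big(\sum_{|\alpha|\le k}\int_G\varrho^{2(|\alpha|-s)}|D^\alpha v|^2\,dx\Big)^{1/2}.
\]
The weight always refers to the singular set of $K$. Since $\varrho\le1$, this
norm increases with $k$ and with $s$, and
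\begin{equation}\label{trivial}
W^m_2(K)\hookrightarrow\calk^k_{2,-m}(K),\qquad 0\le k\le m .
\end{equation}
The next inequality is well known, cf.\ \cite[Lem.~3.1.6]{MR10} and \cite{BNZ}.

\begin{lemma}[Hardy's inequality]\label{hardy}
We have $V\hookrightarrow\calk^m_{2,m}(K)$.
\end{lemma}

\begin{proof}
By density it suffices to consider $v\in C_0^\infty(K)$, extended by zero.
Surround each edge $M_k$ by a circular cone $C_k$, so thin that
$\rho=\dist(\cdot,M_k)$ in $C_k$ and every circle $\Sigma\subset C_k$ with axis
$M_k$ meets $\partial K$. Each derivative $w$ of $v$ has a zero on $\Sigma$,
whence $\int_\Sigma|w|^2\lesssim\rho^2\int_\Sigma|\nabla w|^2$. Iteration gives
\[
\int_\Sigma\rho^{2(|\alpha|-m)}|D^\alpha v|^2\lesssim\int_\Sigma|\nabla^mv|^2,
\qquad|\alpha|\le m .
\]
The same holds on every sphere $\Sigma$ centred at $0$, with $|x|$ in place of
$\rho$, by Poincar\'e's inequality for functions on the unit sphere that vanish
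outside $\Omega$. Outside the cones $C_k$ we have $\rho\sim|x|$. It remains to
integrate over all circles and spheres and to use
$\varrho^{|\alpha|-m}\le1+\rho^{|\alpha|-m}$.
\end{proof}

\subsection{Besov spaces}

As in \cite{DS}, we define Besov spaces by differences. Let $0<\tau<\infty$,
$0<q\le\infty$ and $0<\eta<N\in\N$, and let $\Delta^N_h$ be the $N$-th power of
$\Delta_hU=U(\cdot+h)-U$. Then $B^\eta_{\tau,q}(\R^3)$ has the quasi-norm
\[
\|U|L_\tau(\R^3)\|+\Big(\int_0^1\Big[r^{-\eta}\sup_{|h|\le r}
\|\Delta^N_hU|L_\tau(\R^3)\|\Big]^q\frac{dr}{r}\Big)^{1/q},
\]
with a supremum if $q=\infty$. Different $N>\eta$ give equivalent quasi-norms.
The space $B^\eta_{\tau,q}(K)$ consists of the restrictions to $K$, and its
quasi-norm is the infimum over all extensions. For every $\eta'>\eta$ the
definition shows that
\begin{equation}\label{bracket}
\|U|B^\eta_{\tau,q}(\R^3)\|\lesssim[U]:=\|U|L_\tau(\R^3)\|
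+\sup_{h\ne0}|h|^{-\eta'}\|\Delta_h^NU|L_\tau(\R^3)\| .
\end{equation}

\section{Regularity results in Sobolev spaces}\label{sec-sobolev}

\subsection{The fundamental problem}

The coefficients in \eqref{operator} are real, smooth on
$\overline K\times[0,T]$ and bounded together with their derivatives. For some
$c>0$ and all $x,t$ they satisfy
\begin{equation}\label{ellipticity}
\sum_{|\alpha|=|\beta|=m}a_{\alpha\beta}(x,t)\,\xi^{\alpha+\beta}\ge c|\xi|^{2m},
\qquad\xi\in\R^3 .
\end{equation}
Hence $A(t)=(-1)^mL(t):V\to V'$ is bounded, is Lipschitz continuous in $t$, and
satisfies G{\aa}rding's inequality uniformly in $t$ \cite[Ch.~7]{Ag65}. Lions'
theorem \cite[Thm.~26.1]{Wl87} then states that for each $f\in L_2(I,V')$ there
is exactly one $u\in L_2(I,V)\cap W^1_2(I,V')$ with $\partial_tu+A(t)u=f$ and
$u(0)=0$, and that
\begin{equation}\label{lions}
\|u|L_2(I,V)\|\lesssim\|f|L_2(I,V')\| .
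\end{equation}
We call $u$ the \emph{solution} of \eqref{problem}. The generalized solution of
\cite{DS} lies in this class and therefore equals $u$. The following consequence
of \eqref{lions} is standard, cf.\ \cite[\S27]{Wl87}.

\begin{lemma}[Energy estimate]\label{energy}
If $f\in W^1_2(I,L_2(K))$ and $f(0)=0$, then
\[
\|u|W^1_2(I,V)\|\lesssim\|f|W^1_2(I,L_2(K))\| .
\]
\end{lemma}

\begin{proof}
For $t<0$ put $u(t)=0$, $f(t)=0$ and $A(t)=A(0)$. For $h>0$ the quotient
$w_h(t)=(u(t)-u(t-h))/h$ satisfies $w_h(0)=0$ and
\[
\partial_tw_h+A(t)w_h=\frac{f(t)-f(t-h)}h-\frac{A(t)-A(t-h)}h\,u(t-h).
\]
Since $f(0)=0$, the extended $f$ is still of class $W^1_2$ in time. Together with
\eqref{lions}, this bounds the right-hand side in $L_2(I,V')$ by a multiple of
$\|f|W^1_2(I,L_2(K))\|$, uniformly in $h$. Applying \eqref{lions} to $w_h$ gives
the same bound for $\|w_h|L_2(I,V)\|$. Let $h\to0$ and use weak compactness.
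\end{proof}

\subsection{Local regularity results in weighted Sobolev spaces}

Let $N\ge2m$ be an integer. We recall the classical local regularity theorem for
the Dirichlet problem \cite[Chs.~6, 9]{Ag65}. Let $G$ be a model domain, and let
$P$ be an operator of the form \eqref{operator} with coefficients in
$C^\infty(\overline G)$ that satisfy \eqref{ellipticity}. Suppose that
$w\in W^m_2(G)$, that $\zeta w\in\mathring W^m_2(G)$ for all
$\zeta\in C_0^\infty(B(0,1))$, and that $Pw\in W^{N-2m}_2(G)$. Then
\begin{equation}\label{classical}
\|w|W^N_2(G\cap B(0,\tfrac34))\|
\le C\big(\|w|W^m_2(G)\|+\|Pw|W^{N-2m}_2(G)\|\big).
\end{equation}
Here $C$ depends only on $m$, $N$, the ellipticity constant, and bounds for
finitely many derivatives of $g$ and of the coefficients.

We transfer this estimate to $K$ by scaling. For fixed $t\in I$, $s\in\R$ and
$v\in V$, and for open $G\subset K$, put
\[
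E(G)=\|v|\calk^m_{2,s}(G)\|+\|L(t)v|\calk^{N-2m}_{2,s-2m}(G)\| .
\]

\begin{lemma}[Local extension]\label{local}
Assume $E(K_0)<\infty$ and put $\delta=\kappa/16$. Let $x\in B(0,2R)\setminus S$
and $r=\rho(x)$. Then there is $v_x\in W^N_2(\R^3)$ with $v_x=v$ on
$K\cap B(x,\delta r)$ and
\[
\|D^\alpha v_x|L_2(\R^3)\|\lesssim r^{s-|\alpha|}\,E\big(K\cap B(x,r/2)\big),
\qquad|\alpha|\le N .
\]
\end{lemma}

\begin{proof}
If $B(x,2\delta r)$ does not meet $\partial K$, let $z=x$ and $\ell=2\delta r$.
Otherwise choose $z\in\partial K\cap B(x,2\delta r)$ and let $\ell=6\delta r$;
then $\rho(z)\ge r/2$, so that $\ell\le\kappa\rho(z)$. In both cases
\[
B(x,\delta r)\subset B(z,\ell/2),\qquad B(z,\ell)\subset B(x,r/2)\subset B(0,3R).
\]
If $H=K\cap B(z,\ell)$ is empty, take $v_x=0$. If not, then $H=\Phi(G)$ for a
model domain $G$ and a map $\Phi(y)=z+\ell Oy$, by (G1). The function
$w=v\circ\Phi$ satisfies $Pw=\ell^{2m}(L(t)v)\circ\Phi$, where, up to the
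rotation, $P$ has the coefficients
$\ell^{2m-|\alpha|-|\beta|}a_{\alpha\beta}(\Phi(y),t)$. As $\ell\le R$, these are
uniformly bounded with their derivatives, and the ellipticity constant is
unchanged. Thus \eqref{classical} holds with $C$ independent of $x$ and $t$.

Multiply $w$ by a fixed function in $C_0^\infty(B(0,\frac34))$ that equals $1$ on
$B(0,\frac12)$. In the boundary case, flatten the graph by
$y_3\mapsto y_3-g(y_1,y_2)$ and extend across it by higher order reflection. This
gives $\tilde w\in W^N_2(\R^3)$ with $\tilde w=w$ on $G\cap B(0,\frac12)$, whose
norm is at most a constant times the right-hand side of \eqref{classical}. Since
$\ell\sim r$, the function $v_x=\tilde w\circ\Phi^{-1}$ satisfies
\[
r^{|\alpha|}\|D^\alpha v_x|L_2(\R^3)\|
\lesssim\sum_{|\beta|\le m}r^{|\beta|}\|D^\beta v|L_2(H)\|
+\sum_{|\beta|\le N-2m}r^{2m+|\beta|}\|D^\beta L(t)v|L_2(H)\| .
\]
The right-hand side is comparable to $r^sE(H)$, because $\varrho\sim r$ on $H$.
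\end{proof}

\section{Parabolic Besov regularity on polyhedral cones}\label{sec-besov}

In this section $0<\tau<2$, $0<q\le\infty$ and $\sigma=\frac1\tau-\frac12$.

\subsection{Besov regularity of linear parabolic PDEs}

We first add up the local extensions at a fixed time.

\begin{proposition}[Elliptic Besov regularity]\label{elliptic}
Let $N\ge2m$, $s\in\R$ and $0<\eta<\min(N,s+2\sigma)$. For all $t\in I$ and
$v\in V$ we have
\[
\|\varphi v|B^\eta_{\tau,q}(K)\|
\lesssim\|v|\calk^m_{2,s}(K_0)\|+\|L(t)v|\calk^{N-2m}_{2,s-2m}(K_0)\| ,
\]
whenever the right-hand side is finite.
\end{proposition}

\begin{proof}
The right-hand side is $E:=E(K_0)$. Take $x_i,r_i,\zeta_i$ from (G2) with
$\delta=\kappa/16$. Keep only those $i$ for which $B(x_i,\delta r_i)$ meets
$B(0,R)$. Since $r_i\le|x_i|$, they satisfy $r_i\le|x_i|<2R$. For $j\in\N_0$ put
$d_j=2^{1-j}R$ and
\[
U_j=\varphi\sum_{i:\ d_j/2<r_i\le d_j}\zeta_i\,v_{x_i},
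\]
with $v_{x_i}$ from Lemma~\ref{local}. The sum $U=\sum_jU_j$ is locally finite on
$\R^3\setminus S$, and $U=\varphi v$ on $K$. Leibniz' rule, Lemma~\ref{local} and
the bounded overlap give
\[
\|D^\alpha U_j|L_2(\R^3)\|^2
\lesssim d_j^{2(s-|\alpha|)}\sum_iE\big(K\cap B(x_i,r_i/2)\big)^2
\lesssim d_j^{2(s-|\alpha|)}E^2,\qquad|\alpha|\le N .
\]
Choose $\eta'$ with $\eta<\eta'<\min(N,s+2\sigma)$. The cases $|\alpha|=0$ and
$|\alpha|=N$ yield
\[
\|\Delta^N_hU_j|L_2(\R^3)\|\lesssim E\,d_j^s\min(1,|h|/d_j)^N
\le E\,d_j^{s-\eta'}|h|^{\eta'} .
\]
The support of $U_j$ lies in $\{x\in B(0,R):\rho(x)\le2d_j\}$. As $S$ is
contained in finitely many lines, this set has measure $\lesssim d_j^2$. The
support of $\Delta_h^NU_j$ lies in $N+1$ translates of it. H\"older's inequality
$\|F|L_\tau\|\le|\supp F|^\sigma\|F|L_2\|$ therefore gives, in the notation of
\eqref{bracket},
\[
[U_j]\lesssim E\,d_j^{\,s+2\sigma-\eta'} .
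\]
The exponent is positive. With $\mu=\min(1,\tau)$ we conclude that
$[U]^\mu\le\sum_j[U_j]^\mu\lesssim E^\mu$, and \eqref{bracket} finishes the proof.
\end{proof}

From now on $2m\le N\le3m$. The data space is
\[
Y=\big\{f\in W^1_2(I,L_2(K))\cap L_2\big(I,\calk^{N-2m}_{2,-m}(K)\big):\ f(0)=0\big\},
\]
equipped with the sum of the two norms.

\begin{theorem}[Parabolic Besov regularity]\label{main}
Let $K\subset\R^3$ be a polyhedral cone, let $2m\le N\le3m$, and let $u$ be the
solution of \eqref{problem} with $f\in Y$. Let $0<\eta<N$ and $0<\tau<\tau_0$,
with $\tau_0$ from \eqref{tau0}. Then $\varphi u\in L_2(I,B^\eta_{\tau,q}(K))$
for all $0<q\le\infty$, and
\begin{equation}\label{main-est}
\|\varphi u|L_2(I,B^\eta_{\tau,q}(K))\|\lesssim\|f|Y\| .
\end{equation}
For every $0<\eta<N$ this includes the space \eqref{scale}.
\end{theorem}

\begin{proof}
The condition $\tau<\tau_0$ says that $\sigma>0$ and $\eta<m+2\sigma$. For almost
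every $t$ we have $L(t)u(t)=(-1)^m(f(t)-\partial_tu(t))$, and
$u(t),\partial_tu(t)\in V$ by Lemma~\ref{energy}. We apply
Proposition~\ref{elliptic} with $s=m$, and estimate $u(t)$ by Lemma~\ref{hardy}
and $\partial_tu(t)$ by \eqref{trivial} with $k=N-2m$. This gives
\[
\|\varphi u(t)|B^\eta_{\tau,q}(K)\|
\lesssim\|u(t)|V\|+\|\partial_tu(t)|V\|+\|f(t)|\calk^{N-2m}_{2,-m}(K)\| .
\]
Squaring, integrating over $I$ and using Lemma~\ref{energy} we obtain
\eqref{main-est}. (As for measurability in $t$, the local restrictions of $u(t)$
in \eqref{classical} are measurable in $W^N_2$ by Pettis' theorem. Each $U_j$
arises from finitely many of them by bounded operators independent of $t$, and
$\sum_jU_j$ converges in $B^\eta_{\tau,q}$.) Finally, in \eqref{scale} we have
$\sigma=\eta/3$, and $\eta<m+2\eta/3$ holds because $\eta<3m$.
\end{proof}

To compare with \cite{DS}, let $\gamma\ge2m$ be an integer,
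$\gamma_m=\lfloor\frac{\gamma-1}{2m}\rfloor$ and $a\in[-m,m]$. The right-hand
sides of the a priori estimates in \cite[Thm.~4.5]{DS} and \cite[Thm.~4.9]{DS}
are, respectively,
\begin{align*}
Q_1(f)&=\sum_{k=0}^{\gamma_m}
\big\|\partial_t^kf|L_2\big(I,\calk^{2m(\gamma_m-k)}_{2,a+2m(\gamma_m-k)}(K)\big)\big\|
+\sum_{k=0}^{\gamma_m+1}\|\partial_t^kf|L_2(K\times I)\|,\\
Q_2(f)&=\sum_{k=0}^{\gamma-2m}
\big\|\partial_t^kf|L_2\big(I,\calk^{\gamma-2m}_{2,a}(K)\big)\big\|
+\sum_{k=0}^{\gamma-2m+1}\|\partial_t^kf|L_2(K\times I)\| .
\end{align*}
The hypotheses of these theorems include $f(0)=0$ and the finiteness of $Q_1(f)$
or $Q_2(f)$. None of their other hypotheses on $f$, and none on the pencils, is
needed.

\begin{corollary}[The theorems of Dahlke and Schneider]\label{cor-DS}
Let $i\in\{1,2\}$, $Q_i(f)<\infty$ and $f(0)=0$. Then
\[
\|\varphi u|L_2(I,B^\eta_{\tau,\infty}(K))\|\lesssim Q_i(f)
\]
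for all $0<\eta<\min(\gamma,3m)$ and all $\tau$ in the nonempty interval
$\frac1{\tau_0}<\frac1\tau\le\frac\eta3+\frac12$.
\end{corollary}

\begin{proof}
Take $N=\min(\gamma,3m)$. We have $2m\gamma_m\ge\gamma-2m\ge N-2m$ and
$a+2m\gamma_m\ge a\ge-m$. Hence $\|f|Y\|$ is bounded by three terms of $Q_i(f)$:
the term $k=0$ of the first sum and the terms $k=0,1$ of the second.
\end{proof}

\subsection{The range of the integrability parameter}

We now show that $\tau_0$ cannot be replaced by $2$, even under all hypotheses of
\cite[Thms.~4.5, 4.9]{DS}.

\begin{example}[Heat equation]\label{counter}
Let $m=1$, $L=\Delta$ and $K=\R^3\setminus[0,\infty)^3$, and let $\varphi=1$ near
$0$, as in \cite{DS}. In $\{x_3>0\}$ the cone is the wedge $0<\theta<3\pi/2$, in
cylindrical coordinates $(r,\theta,x_3)$. Put
\[
v_0=r^{2/3}\sin(2\theta/3),\qquad v=\chi_1(r)\chi_2(x_3)v_0,\qquad u=\psi(t)v .
\]
Here $0\ne\psi\in C_0^\infty(I)$, the smooth function $\chi_1$ equals $1$ near
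$0$, and $\chi_2\in C_0^\infty((0,\infty))$ equals $1$ on an interval $J$. The
supports are chosen so that $\varphi=1$ and $\rho=r$ on $\supp v$.

Then $v\in V$, and $u$ solves \eqref{problem} with $f=\psi'v-\psi\Delta v$. This
function has bounded support and vanishes near $t=0$. Since $v_0$ is harmonic,
$|D^\alpha_x\partial_t^kf|\le c_{\alpha,k}\,r^{2/3-|\alpha|}$ for all $\alpha,k$.
So $f$ meets the requirements of both theorems for $\gamma=2$ and $a=-1$. For
$a=-1$ the edge condition in \cite[Assumption~3.2]{DS} holds automatically. The
vertex condition asks that no eigenvalue $\lambda$ have real part $-\frac12$.
This is true, because $\lambda(\lambda+1)$ must be a Dirichlet eigenvalue of the
spherical domain $\Omega$, hence positive, whereas it is negative on that line.

Let $e$ be the unit vector with $\theta=3\pi/4$ and $x_3=0$. The second
difference $\Delta_e^2v_0(e)=3^{2/3}-2\cdot2^{2/3}+1$ is not zero. Hence
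$|\Delta^2_ev_0|\ge c>0$ on a small planar disc $D$ around $e$. By homogeneity,
$|\Delta^2_{he}v|\ge ch^{2/3}$ on $hD\times J$ for small $h>0$, and only points
of $K$ enter these differences. Every extension $U$ of $\varphi v$ thus satisfies
\[
\|\Delta^2_{he}U|L_\tau(\R^3)\|\gtrsim h^{2/3+2/\tau}.
\]
Consequently $\varphi u\notin L_2(I,B^\eta_{\tau,\infty}(K))$ if
$\frac23+\frac2\tau<\eta<2$. An instance is $\eta=\frac{19}{10}$,
$\tau=\frac95$, which lies in the range $\eta<\min(\gamma,3m)$,
$\frac12<\frac1\tau<\frac\eta3+\frac12$ printed in \cite{DS}.
\end{example}

\begin{remark}\label{slit}
The same construction explains the condition $\theta_k<2\pi$. On a cone with a
flat slit take $v_0=r^{1/2}\sin(\theta/2)$. Then $v$ has a kink across the slit,
which is a null set, so every extension has third differences of size
$\gtrsim h^{1+1/\tau}$ in $L_\tau$. For $\frac94<\eta<3$ this rules out all
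$\tau$ with $\frac1\tau\le\frac\eta3+\frac12$.
\end{remark}

\begin{remark}[What the pencils add]
Spectral information serves only to enlarge $\tau_0$, and our proof accepts it
without change. Let $b\in[-m,m]$ and suppose that, uniformly in $t$,
\begin{equation}\label{shift}
\|v|\calk^m_{2,b+2m}(K_0)\|\lesssim\|v|V\|+\|L(t)v|\calk^0_{2,b}(K)\|,
\qquad v\in V .
\end{equation}
Let $f\in Y\cap L_2(I,\calk^{N-2m}_{2,b}(K))$. By Lemmas~\ref{hardy} and
\ref{energy}, $\partial_tu$ belongs to $L_2(I,\calk^{N-2m}_{2,b}(K))$ as well.
Proposition~\ref{elliptic} with $s=b+2m$ then gives \eqref{main-est}, with the
norm of this smaller data space, for
\[
0<\eta<\min(N,\,b+2m+2\sigma).
\]
For $b=-m$, \eqref{shift} is Lemma~\ref{hardy}. For $b>-m$ we do not prove it. It
is a case of the shift theorem that \cite[Lem.~3.4]{DS} quotes from \cite{MR10}
under the pencil hypotheses; for variable coefficients the edge pencils must be
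formed at every edge point. Those hypotheses allow $b=a$, and in
\cite[Thm.~4.5]{DS} with $\gamma>2m$ they allow $b=m$. Given \eqref{shift}, all
$\tau<2$ are therefore admissible in the latter case, and also whenever
$a+2m\ge N$. Estimate \eqref{shift} with $b>-m$ is used nowhere else in this
note.
\end{remark}

\subsection{Besov regularity of nonlinear parabolic PDEs}

Finally, let $m\ge2$, $M\in\N$ and $\varepsilon>0$, and consider
\begin{equation}\label{nonlinear}
\partial_tu+(-1)^mL(t)u+\varepsilon u^M=f
\end{equation}
with the initial and boundary conditions of \eqref{problem}. As in \cite{DS} we
use Banach's fixed point theorem, but now it can be applied in the unweighted
space
\[
X=\{w\in W^1_2(I,V):w(0)=0\}.
\]
By Lemma~\ref{energy}, the solution operator $\mathcal G:Y\to X$ of
\eqref{problem} is bounded, and $X\hookrightarrow Y$ by \eqref{trivial}. Since
$m>\frac32$, the space $W^m_2(\R^3)$ is a multiplication algebra, and so is $V$.
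The product rule and $X\hookrightarrow L_\infty(I,V)$ show that $X$ is one as
well. Factoring $v^M-w^M$, we find a constant $c_0$ such that
\begin{equation}\label{power}
\|v^M-w^M|Y\|\le c_0\max(\|v|X\|,\|w|X\|)^{M-1}\|v-w|X\|,\qquad v,w\in X .
\end{equation}

\begin{theorem}[Nonlinear Besov regularity]
Let $m\ge2$, $f\in Y$ and $r_0>1$. Put $\omega=\|\mathcal G\|\,\|f|Y\|$ and assume
\[
\varepsilon\,c_0\|\mathcal G\|\,(r_0\omega)^{M-1}\le\frac{r_0-1}{r_0}.
\]
Then \eqref{nonlinear} has exactly one solution $u\in X$ with
$\|u-\mathcal Gf|X\|\le(r_0-1)\omega$. For $\eta,\tau,q$ as in
Theorem~\ref{main}, it satisfies $\varphi u\in L_2(I,B^\eta_{\tau,q}(K))$ and
\[
\|\varphi(u-\mathcal Gf)|L_2(I,B^\eta_{\tau,q}(K))\|\lesssim(r_0-1)\|f|Y\| .
\]
\end{theorem}

\begin{proof}
By \eqref{power}, the map $\Psi(w)=\mathcal G(f-\varepsilon w^M)$ has Lipschitz
constant at most $(r_0-1)/r_0$ on $\{\|w|X\|\le r_0\omega\}$. This set contains
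the closed ball of radius $(r_0-1)\omega$ around $\Psi(0)=\mathcal Gf$, and
$\Psi$ maps it into that ball. So $\Psi$ has a unique fixed point $u$ in the
ball. Moreover, \eqref{power} gives $\|\varepsilon u^M|Y\|\le(r_0-1)\|f|Y\|$. Now
apply Theorem~\ref{main} to $\mathcal Gf$ and to
$u-\mathcal Gf=\mathcal G(-\varepsilon u^M)$.
\end{proof}

\begin{remark}
This is the counterpart of \cite[Thm.~4.12]{DS}, with $\tau<\tau_0$ and with the
constants in the smallness condition referring to $X$ and $Y$. The restrictions
$\gamma_m\ge1$ and $a\ge-\frac12$ imposed there have disappeared along with the
pencils. In particular nonconvex cones are allowed. For bounded nonconvex
domains, existence of such solutions was obtained in \cite{DHS} by Schauder's
theorem, for data that are infinitely differentiable in time.
\end{remark}

\end{document}
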